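\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\La}{{\rm La}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\E}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nchn}{\binom{n}{\lfloor n/2\rfloor}}
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{On the error term for families of subsets with a forbidden crown or incidence poset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\La(n,H)$ be the largest size of a family of subsets of
$\{1,\ldots,n\}$ with no subposet $H$, and let $P(G)$ be the incidence
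poset of a graph $G$. Griggs and Lu proved that
$\La(n,P(G))=(1+o(1))\nchn$ for bipartite $G$. The error term in their
proof is about the square root of $\ex(n,G)/n^2$. We remove the square
root for a class of subdivided graphs, and we show that the new bound has
the right order for theta graphs with many paths and for subdivisions of
$K_{s,\ell}$ with $\ell$ large. For the crowns $\Oh_{2t}$ we obtain the
error term $n^{-1+O(1/t)}$ for both parities of $t$. We also prove that
the error term $O(1/n)$ conjectured by Bukh fails for every crown
$\Oh_{2t}$ with $t\ge3$, and that the square root cannot be removed for
complete bipartite graphs.
\end{abstract}

\section{Introduction and Results}

A family $\F$ of subsets of $[n]=\{1,\ldots,n\}$ contains a poset $H$ if
there is an injection $f\colon H\to\F$ with $f(u)\subset f(v)$ whenever
$u<v$. Otherwise $\F$ is $H$-free. We write $\La(n,H)$ for the maximum
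size of such a family, and define $\eps(n,H)$ by
\[
\La(n,H)=(1+\eps(n,H))\nchn .
\]
By Sperner's Theorem \cite{sperner}, $\eps(n,H)=0$ for the chain of two
elements. This paper is about the size of $\eps(n,H)$ for other posets
of height two.

If the Hasse diagram of such a poset is a tree, then
$\eps(n,H)=O(1/n)$. This was proved by Griggs and Lu \cite{gl} and by
Bukh \cite{bukh}. For forks, Zhan, Lu and Zhao \cite{zlz} recently found
the coefficient of $1/n$.

Less is known when there are cycles. The incidence poset $P(G)$ of a
graph $G$ consists of its vertices and edges, each edge lying above its
two ends. The crown $\Oh_{2t}$ is $P(C_t)$. Griggs and Lu \cite{gl}
showed that
\[
\eps(n,P(G))\le\sqrt{1-\frac1{\chi(G)-1}}+o(1).
\]
Thus $\eps(n,P(G))\to0$ for bipartite $G$, and in particular for the
crowns with $t\ge4$ even. Lu \cite{lu} extended this to odd $t\ge7$.
Let $\ex(n,G)$ denote the Tur\'an number. If
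$\ex(n,G)=O(n^{1+\gamma})$ with $\gamma>0$, then the argument of
\cite{gl} gives
\begin{equation}\label{eq:old}
\eps(n,P(G))=O\bigl(n^{(\gamma-1)/2}\bigr).
\end{equation}
For crowns with $t$ even this is $O(n^{-1/2+1/t})$.

These proofs show that a large family spans many edges of the hypercube,
and then find a cycle as in the Tur\'an problem for the hypercube
\cite{chung,conlon,tomon}. An argument that uses only the average degree
cannot get below $n^{-1/2}$. Indeed, the hypercube has $O(n^t2^n)$
cycles of length $2t$, so random deletion leaves a $C_{2t}$-free
subgraph of average degree at least $\sqrt n$.

A conjecture of Bukh \cite{bukh} predicts much more, namely
$\eps(n,P(G))=O(1/n)$. (The crown theorem is quoted in \cite{bukh} with
this error term, though \cite{gl} claims only $o(1)$.) The leading term
in Bukh's conjecture is now known to be wrong for some posets, by work of
Ellis, Ivan and Leader \cite{eil} and of Tompkins \cite{tompkins}. For
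bipartite $G$ and for long crowns the leading term is right, and the
question is the error term.

An {\em additive subdivision} is obtained from a complete bipartite graph
by replacing each edge $ij$ with a path of length $\alpha_i+\beta_j$,
where the $\alpha_i$ and $\beta_j$ are positive integers. If every edge
of a bipartite graph is replaced with a path of the same length $k\ge2$,
the result is a subgraph of an additive subdivision. We write
$K^k_{s,\ell}$ for the graph obtained in this way from $K_{s,\ell}$.
Another example is the theta graph $\theta_{k,\ell}$, made of $\ell$
internally disjoint paths of length $k\ge4$ with the same ends: take
$\alpha=(1,\ldots,1)$ and $\beta=(1,k-3)$. Our main result squares the
bound (\ref{eq:old}) for all these graphs.

\begin{theorem}\label{t1}
Let $G$ be a subgraph of an additive subdivision. If
$\ex(n,G)=O(n^{1+\gamma})$ with $0<\gamma\le1$, then
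\[
\La(n,P(G))\le\bigl(1+O(n^{\gamma-1})\bigr)\nchn .
\]
\end{theorem}

The method also handles long odd cycles.

\begin{theorem}\label{t2}
We have
\[
\eps(n,\Oh_{2t})=
\begin{cases}
O(n^{-1+2/t})&\text{for even } t\ge8,\\
O(n^{-1+4/(t-1)})&\text{for odd } t\ge13.
\end{cases}
\]
\end{theorem}

Theorem \ref{t1} is best possible for two infinite classes of graphs.

\begin{theorem}\label{t3}
If $\ell$ is sufficiently large in terms of $k$ and $s$, then
\begin{align*}
\eps(n,P(\theta_{k,\ell}))&=\Theta\bigl(n^{-1+1/k}\bigr)&&\text{for }k\ge4,\\
\eps(n,P(K^k_{s,\ell}))&=\Theta\bigl(n^{-1+(s-1)/(sk)}\bigr)&&\text{for }k,s\ge2.
\end{align*}
\end{theorem}

The exponents in Theorem \ref{t2} tend to $-1$. The next result shows
that the order $1/n$ itself is never reached.

\begin{theorem}\label{t4}
If $H$ has height two and its Hasse diagram contains a cycle, then
$n\,\eps(n,H)\to\infty$. Consequently, a poset $H$ of height two has
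$\eps(n,H)=O(1/n)$ if and only if its Hasse diagram is a forest.
\end{theorem}

Finally, Theorem \ref{t1} needs some hypothesis on $G$. For $K_{s,t}$
the exponent in (\ref{eq:old}) is correct in the limit $t\to\infty$.

\begin{theorem}\label{t5}
For $s\ge2$ and $t\ge3$ there are $c,C>0$ such that, for large $n$,
\[
c\,n^{-\frac1{2s}-\frac{s+2}{2st}}\le\eps(n,P(K_{s,t}))\le C\,n^{-\frac1{2s}}.
\]
\end{theorem}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
$H$ & From the proofs in \cite{gl,lu} & This paper\\
\hline\hline
$\Oh_{2t}$, even $t\ge8$ & $O(n^{-1/2+1/t})$ & $O(n^{-1+2/t})$, $\omega(1/n)$\\
\hline
$\Oh_{2t}$, odd $t\ge13$ & $O(n^{-c})$ for some $c<1/2$ & $O(n^{-1+4/(t-1)})$, $\omega(1/n)$\\
\hline
$P(\theta_{k,\ell})$, $k\ge4$, $\ell$ large & $O(n^{-1/2+1/(2k)})$ & $\Theta(n^{-1+1/k})$\\
\hline
$P(K^k_{s,\ell})$, $k,s\ge2$, $\ell$ large & $O(n^{-1/2+(s-1)/(2sk)})$ & $\Theta(n^{-1+(s-1)/(sk)})$\\
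\hline
\end{tabular}
\caption{Bounds on $\eps(n,H)$}
\end{table}

\noindent{\bf Remarks:}
\begin{enumerate}
\item In both cases of Theorem \ref{t3} the answer is
$\Theta(\ex(n,G)/n^2)$, by \cite{bc,conlon2,fs,janzer}. Since
$C_{2k}=\theta_{k,2}$, the first bound of Theorem \ref{t2} persists when
more paths are added to the cycle, and is then tight.
\item The new observation behind Theorems \ref{t1} and \ref{t2} is that
a family larger than the middle level, with few comparable pairs, is
nearly invariant under a random transposition of $[n]$. This lets us
translate trees in its comparability graph along one another.
\item The random chain and the link graphs are taken from \cite{gl}
(see also \cite{chung}), and hypergraph links appear in
\cite{conlon,lu}. The lower bound in Theorem \ref{t3} adapts the random
algebraic method of Bukh and Conlon \cite{bc,conlon2}. Theorem \ref{t4}
uses a variant of the tribes function of Ben-Or and Linial \cite{bl};
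disjoint blocks of coordinates on two levels are also used in
\cite{zlz}. Theorem \ref{t5} uses a random increasing family of the kind
introduced by Talagrand \cite{talagrand}.
\end{enumerate}

Section 2 contains five lemmas, of which Lemma \ref{l4} is the main one.
The theorems are proved in Section 3, and Section 4 lists what remains
open.

\section{Lemmas}

Throughout, $n$ is large, and implied constants depend only on the fixed
posets, graphs and parameters. We write $A+x$ and $A-x$ for adding and
removing an element. The letter $\sigma$ denotes a transposition of
$[n]$, and $\|\cdot\|$ is the Euclidean norm. For a family $\A$ put
\[
\partial\A=\sum_\sigma|\A\setminus\sigma\A| .
\]
For $\A\subset\binom{[n]}k$ and $\B\subset\binom{[n]}{k+1}$, let $\Gamma$
be the bipartite graph of inclusions between $\A$ and $\B$, and let $e$
be its number of edges.

\begin{lemma}\label{l1}
Let $H$ have height two, and suppose that $K=n\,\eps(n,H)$ exceeds a
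suitable constant $K_0(H)$. Then there are $k$ with
$n/3\le k\le 2n/3-1$ and nonempty families $\A\subset\binom{[n]}k$,
$\B\subset\binom{[n]}{k+1}$ such that $\A\cup\B$ is $H$-free and
\begin{equation}\label{eq:two}
K(|\A|+|\B|)+\frac{\partial\A+\partial\B}{n}\le200\,e .
\end{equation}
\end{lemma}
{\bf Proof:} Take a largest $H$-free family and delete the sets of size
outside $[n/3,2n/3]$, an exponentially small proportion. Call the result
$\F$. Let $\F_k$ be its $k$th level and $e_k$ the number of inclusions
between $\F_k$ and $\F_{k+1}$. A random ordering of $[n]$ gives a chain
$C_0\subset\cdots\subset C_n$. Let $X$ count its members in $\F$, and put
$\lambda=\E(X)$ and $p=\E\binom X2$. Then $\lambda\ge1+K/(2n)$. Since
$0\le\Var(X)=2p-\lambda(\lambda-1)$, we have
\begin{equation}\label{eq:p}
K\lambda\le4np\qquad\text{and}\qquad\Var(X)\le2p .
\end{equation}

First consider a pair $C_k,C_{k+i}$ with $i\ge2$ and both sizes in
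$[n/3,2n/3]$. Condition on $S=C_{k+\lfloor i/2\rfloor}$, which makes
$C_k$ and $C_{k+i}$ independent. As $\F$ is $H$-free, it contains fewer
than $|H|$ proper subsets of $S$ or fewer than $|H|$ proper supersets.
So one of the two sets lies in $\F$ with conditional probability at most
$\rho_i$, where $\rho_i=O(1/n)$ for $i\le3$ and $\rho_i=O(1/n^2)$ for
$i\ge4$. Hence
\[
\Pr(C_k,C_{k+i}\in\F)\le\rho_i\bigl(\Pr(C_k\in\F)+\Pr(C_{k+i}\in\F)\bigr).
\]
These pairs contribute $O(\lambda/n)$ to $p$, which is at most $p/2$ by
(\ref{eq:p}) if $K_0$ is large. The other pairs contribute
$\sum_k e_k/((n-k)\binom nk)$, so
\begin{equation}\label{eq:edges}
\sum_k e_k\Big/\binom nk\ge\frac{np}6 .
\end{equation}

Next, interchanging positions $k$ and $k+1$ of the ordering alters only
$C_k$. The probability that this changes $X$ is
\[
b_k=\frac{2\,\partial\F_k}{k(n-k)\binom nk}\ge\frac{8\,\partial\F_k}{n^2\binom nk}.
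\]
Condition on the ordering up to the interchanges with $k$ even. These
act independently, so the conditional variance of $X$ is a quarter of
the number of them that change $X$. Thus
$\sum_{k\text{ even}}b_k\le4\Var(X)$, and likewise for odd $k$. By
(\ref{eq:p}), $\sum_k\partial\F_k/\binom nk\le2n^2p$.

Put $z_k=K|\F_k|+\partial\F_k/n$. We have shown that
$\sum_kz_k/\binom nk\le6np$. Since $\binom n{k+1}\le2\binom nk$ for
$k\ge n/3$,
\[
\sum_{k\colon e_k>0}(z_k+z_{k+1})\Big/\binom nk\le18np .
\]
By (\ref{eq:edges}), some $k$ with $e_k>0$ has $z_k+z_{k+1}\le108e_k$.
Take $\A=\F_k$ and $\B=\F_{k+1}$. \done

Let $p$ be a nonnegative function on a finite set on which the symmetric
group $S_n$ acts. Its {\em energy} is
\[
\D(p)=\frac1n\sum_\sigma\|\sqrt p-\sqrt{\sigma p}\|^2 .
\]
We need to regularize the degrees of $\Gamma$ while keeping the energy
small. For a probability distribution $\mu$ on the edges $(A,B)$ of
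$\Gamma$, write $\mu(B|A)$ and $\mu(A|B)$ for the conditional
probabilities.

\begin{lemma}\label{l2}
For each $\eta>0$ there is $C$ with the following property. If $\A,\B$
are nonempty and satisfy (\ref{eq:two}), then there are a number $m$
with $K/400\le m\le2n$ and a probability distribution $\mu$ on the edges
of $\Gamma$ such that, with $L=C(n/m)^\eta\ge1$,
\[
\D(\mu)\le Lm,\qquad \E\,\mu(B|A)\le\frac La,\qquad\E\,\mu(A|B)\le\frac Lb .
\]
Here $(A,B)$ has law $\mu$, and $(a,b)$ is either $(K,m)$ or $(m,K)$.
\end{lemma}
{\bf Proof:} By (\ref{eq:two}), at least $e/2$ edges have a lower end of
degree at least $K/400$. Classify these edges by which end has the larger
degree, breaking ties arbitrarily, and by the least power of two $m$ that
is at least this degree. The sum of $(m/n)^\eta$ over powers of two
$m\le2n$ is bounded. So some class $E'$ has at least $\theta e$ edges,
where $\theta=c(m/n)^\eta$ and $c=c(\eta)>0$. We assume that the larger
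degree is in $\B$ and obtain $(a,b)=(K,m)$. The other case is symmetric.

Let $\phi$ maximize $Q(\phi)=\sum_f(2\phi_f-\phi_f^2)$ among the
nonnegative weightings of the edges $f$ of $\Gamma$ with total weight at
most $m$ at each vertex. Then $\phi\le1$. Also $\phi=1$ on $E'$, since
both ends of an edge of $E'$ have degree at most $m$. The vector $\phi$
is the projection of the all-ones vector onto a convex set. Therefore it
is unique, and every feasible $\phi'$ satisfies
\[
\|\phi-\phi'\|^2\le Q(\phi)-Q(\phi').
\]
Let $V=\A\cup\B$, and let $\phi'$ solve the same problem on the subgraph
induced by $V\cap\sigma V$. By uniqueness, $\sigma\phi'=\phi'$. Deleting
a vertex lowers the maximum of $Q$ by at most $2m$. Hence
\[
\|\phi-\sigma\phi\|^2\le4\|\phi-\phi'\|^2\le8m|V\setminus\sigma V| ,
\]
and (\ref{eq:two}) gives $\sum_\sigma\|\phi-\sigma\phi\|^2\le1600mne$.

Let $\phi_B$ be the restriction of $\phi$ to the edges at $B$, and put
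$\rho=\sqrt{\theta m}/4$. Define $\psi_B=(1-\rho/\|\phi_B\|)\phi_B$ if
$\|\phi_B\|>\rho$, and $\psi_B=0$ otherwise. This map subtracts from a
vector its projection onto a ball, so it is $1$-Lipschitz. Thus
$\|\psi-\sigma\psi\|\le\|\phi-\sigma\phi\|$.

At most $2e/m$ members of $\B$ meet $E'$. So at least $\theta e/2$ edges
of $E'$ have an upper end that meets at least $\theta m/4=4\rho^2$ edges
of $E'$. On these edges $\psi\ge1/2$, and so $\|\psi\|^2\ge\theta e/8$.
Set $\mu=\psi^2/\|\psi\|^2$. Then $\D(\mu)\le12800m/\theta$, every edge
in the support has $\mu(A|B)\le\rho^{-2}=16/(\theta m)$, and
\[
\E\,\mu(B|A)\le|\A|\max\mu\le\frac{200e}K\cdot\frac8{\theta e}.
\]
So $L=12800/\theta$ will do. \done

\begin{lemma}\label{l3}
\begin{enumerate}
\item[(i)] If $p'$ is the image of a distribution $p$ under a map
commuting with $S_n$, then $\D(p')\le\D(p)$.
\item[(ii)] Let $(U,Z)$ and $(Z,U')$ have laws $p$ and $p'$, with $U$ and
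$U'$ independent given $Z$. Then the law of $(U,Z,U')$ has energy at most
$2\D(p)+8\D(p')$.
\item[(iii)] Let $n/4\le k\le3n/4$, and let $p\ge0$ be a function on
$\binom{[n]}k\times[n]^r$ with sum at most $1$. Put
$\Psi(A)=(\sqrt{p(A,\xi)})_{\xi\in[n]^r}$. Let $S$ range over the
$(k-1)$-sets, or else over the $(k+1)$-sets, and let $\bar\Psi(S)$ be the
mean of $\Psi(A)$ over the $k$-sets $A$ comparable with $S$. Then
\[
\sum_{S,A\text{ comparable}}\|\Psi(A)-\bar\Psi(S)\|^2\le2\D(p)+4r .
\]
\end{enumerate}
\end{lemma}
{\bf Proof:} For (i), the triangle inequality on each fiber of the map
gives $\|\sqrt{p'}-\sqrt{\sigma p'}\|\le\|\sqrt p-\sqrt{\sigma p}\|$.

For (ii), fix $\sigma$. Let $\omega,\tilde\omega$ be the laws of $Z$
under $p',\sigma p'$. Let $\kappa_z,\tilde\kappa_z$ be the square roots
of the conditional laws of $U'$ given $Z=z$, taken to be arbitrary unit
vectors where undefined. If $p''$ is the law of the triple, then
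\[
\|\sqrt{p''}-\sqrt{\sigma p''}\|
=\|\sqrt p\,\kappa-\sqrt{\sigma p}\,\tilde\kappa\|
\le\|\sqrt p-\sqrt{\sigma p}\|+\|\sqrt\omega\,(\kappa-\tilde\kappa)\| .
\]
The last term is at most
$\|\sqrt\omega\,\kappa-\sqrt{\tilde\omega}\,\tilde\kappa\|
+\|\sqrt\omega-\sqrt{\tilde\omega}\|\le2\|\sqrt{p'}-\sqrt{\sigma p'}\|$.
Now square and sum over $\sigma$.

For (iii), each $S$ is comparable with at least $n/4$ of the $k$-sets,
and two distinct such sets determine $S$. So the sum is at most
\[
\frac2n\sum_{\sigma,\xi}\sum_A\Bigl(\sqrt{p(A,\xi)}-\sqrt{p(\sigma A,\xi)}\Bigr)^2 .
\]
The terms with $\sigma\xi=\xi$ contribute at most $2\D(p)$. For each
$\xi$ there are at most $rn$ other transpositions, and for each of them
the inner sum is at most $2\sum_Ap(A,\xi)$. \done

A {\em spider} is a tree formed by at least two paths, its legs, with a
common end. Call it {\em admissible} if the lengths of the legs have the
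same parity and at most one of them is $1$. For admissible spiders
$Y,Y'$, the graph $Y*Y'$ has as vertices the pairs
$(u,v)\in V(Y)\times V(Y')$ in which $u$ or $v$ is a leaf. It is the
union of the copies $Y\times\{v\}$ and $\{u\}\times Y'$ over all leaves
$v$ and $u$. Thus $Y*Y'$ is a subdivision of a complete bipartite graph,
in which the edge $ij$ has the length of leg $i$ of $Y$ plus that of leg
$j$ of $Y'$. It is bipartite, with all pairs of leaves in one class. We
regard it as a poset with this class at the bottom.

For a set $R$ of size $k+1-j$, the {\em $j$-link} of $R$ is the following
$j$-uniform hypergraph on $\{A\in\A\colon A\supset R\}$. A set $B\in\B$
with $B\supset R$ gives the edge $\{B-y\colon y\in B\setminus R\}$,
provided that these $j$ sets all lie in $\A$.

\begin{lemma}\label{l4}
Fix admissible spiders $Y,Y'$, a number $0<\gamma\le1$, and
$j\in\{2,3\}$. Let $\A,\B,K$ be as in Lemma \ref{l1}, and let
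$\mu,m,a,b$ be as in Lemma \ref{l2} with $\eta=\gamma/6$. If $j=3$,
assume that $b=m$ and $a=K$. Suppose that $\A\cup\B$ is $(Y*Y')$-free,
and that any $v$ vertices of a $j$-link span $O(v^{1+\gamma})$ edges.
Then $K=O(n^{(j-1)\gamma})$.
\end{lemma}
{\bf Proof:} We may assume that $K\ge n^\gamma$, so that $L^3=o(K)$.
Note that $ab^{j-1}=Km^{j-1}$ and $a,b\ge K/400$. Let $\tau\ge8$ be the
total number of edges of $Y$ and $Y'$, and put $\delta=400^{-\tau}$.

Let $w$ be the marginal of $\mu$ on $\A$. Call an edge $(A,B)$
{\em light} if $\mu(B|A)\le1000L/a$ and $\mu(A|B)\le1000L/b$. Both bounds
are $o(1)$, and the other edges have mass at most $1/500$. Choose $B$
from its marginal, and then choose $A_1,A_2,A_3$ independently from
$\mu(\cdot|B)$. Write $A_i=B-y_i$.

\medskip\noindent{\em Step 1. Random spiders.}
We define two bipartite graphs, each with a distribution on its edges and
hence with a stationary random walk. Each edge has a {\em label}, and
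each left vertex has a {\em base}.
\begin{itemize}
\item The random edge of $\Gamma_1$ joins the left vertex $A_1$ to the
right vertex $B$. Its label is $y_1$, and the base of $A_1$ is $A_1$.
\item The random edge of $\Gamma_2$ joins the left vertex $(B,y_1)$ to
the right vertex $(A_2,y_1)$. Its label is $y_2$, and the base of
$(B,y_1)$ is $A_1$.
\end{itemize}
In both graphs the edges at a vertex have distinct labels, and the base
of the random left vertex has law $w$.

Root $Y$ at a leaf. We define two random homomorphisms
$f\colon Y\to\Gamma$ that send all leaves into $\A$. For type 1, send the
root to a random left vertex of $\Gamma_1$, and extend along each edge of
$Y$ by an independent step of the walk. For type 2, remove the leaves of
$Y$ and map the remaining tree to $\Gamma_2$ in the same way, starting
with the neighbor of the root at a random left vertex. Define $f$ on this
tree by taking first coordinates. The neighbor of each leaf has been sent
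to a left vertex, and $f$ sends the leaf to the base of that vertex.

Such a map is described by a pair $(A,\xi)$, where $A$ is the image of
the root and $\xi\in[n]^{E(Y)}$ lists the element added or removed along
each edge. Doing the same for $Y'$, we obtain four distributions
$p(A,\xi)$. In each of them $A$ has law $w$. Each arises from $\mu$ by
boundedly many uses of Lemma \ref{l3}(i) and (ii), so it has energy
$O(Lm)$.

\medskip\noindent{\em Step 2. Exceptional elements.}
Let $\Psi(A)$ be the concatenation of the four vectors
$(\sqrt{p(A,\xi)})_\xi$, so that $\|\Psi(A)\|^2=4w(A)$. With $\bar\Psi$
defined on $(k-1)$-sets as in Lemma \ref{l3}(iii), put
\[
W(A)=\{y\in A\colon\|\Psi(A)-\bar\Psi(A-y)\|>\delta\|\Psi(A)\|\}.
\]
That lemma gives
\begin{equation}\label{eq:W}
\sum_Aw(A)|W(A)|=O(Lm).
\end{equation}
For $A,A'$ in the support of $w$, let $d(A,A')$ be the distance between
the unit vectors in the directions of $\Psi(A)$ and $\Psi(A')$. We use
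two properties of $d$. First, comparing both vectors with $\bar\Psi(S)$,
\begin{equation}\label{eq:close}
d(S+y,S+y')\le4\delta\quad\text{if } y\notin W(S+y)\text{ and }y'\notin W(S+y').
\end{equation}
Second, if $p$ is one of the four distributions and $\xi$ is drawn from
$p(\cdot|A)$, then
\begin{equation}\label{eq:move}
\Pr\bigl(p(A',\xi)=0\bigr)\le4\,d(A,A')^2 ,
\end{equation}
because the unit vector at $A$ has entries $\frac12\sqrt{p(\xi|A)}$.

\medskip\noindent{\em Step 3. We claim that
$\Pr(y_2\in A_1\setminus W(A_1))<1/20$.}
Suppose not. We first find $i\in\{1,2\}$ and a set of {\em good} edges of
$\Gamma_i$, of mass at least $1/50$, with the following properties.
\begin{enumerate}
\item[(a)] Both transition probabilities along a good edge are at most
$\delta$. If $i=2$, the left end of a good edge also has probability at
most $\delta$ given its base.
\item[(b)] If two good edges have the same right end, then the bases
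$A,A'$ of their left ends satisfy $d(A,A')\le8\delta$.
\end{enumerate}
The event $y_2\in A_1\setminus W(A_1)$ splits into two parts according to
whether $y_1\in W(A_2)$, and one part has probability at least $1/40$.

Suppose it is the part with $y_1\notin W(A_2)$. By (\ref{eq:close}),
$d(A_1,A_2)\le4\delta$ there. By averaging, we can fix a set $A_B$ for
each $B$ so that $d(A_1,A_B)\le4\delta$ with probability at least $1/40$.
Take $i=1$, and let the good edges be the light edges $(A,B)$ with
$d(A,A_B)\le4\delta$.

Suppose it is the part with $y_1\in W(A_2)$. Take $i=2$, and consider the
edges of $\Gamma_2$ in this part for which $(A_1,B)$ and $(A_2,B)$ are
light. They have mass at least $1/40-1/250>1/50$. They satisfy (b), by
(\ref{eq:close}) with $S=A_2-y_1$. They satisfy (a), except perhaps for
the transition from right to left. Each of them has mass
\[
w(A_2)\,\mu(B|A_2)\,\mu(A_1|B)=O\Bigl(\frac{w(A_2)L^2}{Km}\Bigr).
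\]
A right vertex $(A_2,y_1)$ has at most $1/\delta$ edges with transition
probability above $\delta$, and here $y_1\in W(A_2)$. By (\ref{eq:W}),
discarding these edges loses mass $O(L^3/K)=o(1)$. Let the remaining
edges be good.

Now partition the edges of $\Gamma_i$ in three ways: by left end, by
right end, and by the base of the left end. As long as some class
contains good edges and they carry less than $1/200$ of its mass, discard
them. The total loss is at most $3/200<1/50$. So good edges remain, and
they carry at least $1/200$ of the mass of each class that contains one.

Fix the base $A$ of the left end of a good edge. Conditional on the root
image being $A$, generate independent homomorphisms $f=(A,\xi)$ of $Y$
and $f'=(A,\xi')$ of $Y'$, both of type $i$. This involves at most $\tau$
choices of an element of $[n]$: a label at each step of the walk and, for
type 2, the second coordinate of each starting vertex. Call the outcome
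{\em successful} if both starting vertices meet good edges, all steps use
good edges, and all the chosen elements are distinct. By (a), each choice
preserves these conditions with probability at least
$1/200-\tau\delta\ge1/400$. So the outcome is successful with probability
at least $\delta$.

If $f$ uses only good edges, then (b) gives $d(A,f(u))\le8\tau\delta$ for
every leaf $u$, and likewise for $f'$. Let $p,p'$ be the distributions of
type $i$ for $Y,Y'$. By (\ref{eq:move}) and the independence of $\xi$ and
$\xi'$, the probability of a successful outcome with
\[
p'(f(u),\xi')=0\quad\text{or}\quad p(f'(v),\xi)=0
\]
for some leaf $u$ of $Y$ or $v$ of $Y'$ is at most
$4\tau(8\tau\delta)^2<\delta$. Fix a successful outcome for which this
does not happen, and define
\[
F(u,v)=f(u)\,\triangle\,f'(v)\,\triangle\,A .
\]
For a leaf $u$, the map $F(u,\cdot)$ is described by $(f(u),\xi')$. This
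pair has positive probability, so it describes a homomorphism
$Y'\to\Gamma$. The same holds for $F(\cdot,v)$ when $v$ is a leaf.

The maps $f$ and $f'$ are injective, because the chosen elements are
distinct and, for type 2, distinct leaves of an admissible spider have
distinct neighbors. They also change disjoint sets of elements. Hence $F$
is injective, and it embeds $Y*Y'$ in $\A\cup\B$. This contradiction
proves the claim.

\medskip\noindent{\em Step 4. Few sets matter in each link.}
We show that each $(k-1)$-set $S$ has a family $N(S)$ of $O(Lm)$
supersets of size $k$ such that
\begin{equation}\label{eq:N}
\Pr\bigl(y_2\in W(A_1)\text{ and }A_1\notin N(A_1-y_2)\bigr)\le\frac1{100}.
\end{equation}
For a $(k-1)$-set $S$, let $\nu(S,A)=\Pr(A_1\cap A_2=S,\ A_1=A)$ and
$u(S)=\sum_A\nu(S,A)$. By Lemma \ref{l3}, $\D(u)=O(Lm)$. Define
$\bar u(A)$ to be the square of the mean of $\sqrt{u(S)}$ over
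$S\subset A$. By convexity, $\sum_A\bar u(A)\le(n-k+1)/k\le3$. Put
$N_0(S)=\{A\supset S\colon\bar u(A)<u(S)/4\}$. Lemma \ref{l3}(iii) with
$r=0$ gives
\[
\sum_Su(S)|N_0(S)|\le4\sum_{S\subset A}\Bigl(\sqrt{u(S)}-\sqrt{\bar u(A)}\Bigr)^2=O(Lm).
\]
By these bounds and (\ref{eq:W}), for a large constant $C$ each of the
following sets of pairs $(S,A)$ has $\nu$-mass at most $1/300$:
\[
|N_0(S)|>CLm;\qquad\bar u(A)>Cw(A);\qquad
A\setminus S\subset W(A)\text{ and }\nu(S,A)<\frac{w(A)}{CLm}.
\]
Any other pair with $A\setminus S\subset W(A)$ and $A\notin N_0(S)$
satisfies
\[
\nu(S,A)\ge\frac{w(A)}{CLm}\ge\frac{\bar u(A)}{C^2Lm}\ge\frac{u(S)}{4C^2Lm}.
\]
If $u(S)>0$, at most $4C^2Lm$ sets $A$ satisfy this. Let $N(S)$ consist
of these sets, together with $N_0(S)$ if $|N_0(S)|\le CLm$. If $u(S)=0$,
let $N(S)$ be empty. This proves (\ref{eq:N}).

\medskip\noindent{\em Step 5. Counting in the links.}
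Call the tuple $(B,A_1,\ldots,A_j)$ {\em regular} if, for all distinct
$i,i'\le j$,
\[
(A_i,B)\text{ is light},\quad|W(A_i)|\le C'Lm,\quad
y_{i'}\in W(A_i),\quad A_i\in N(A_i-y_{i'}).
\]
Here $C'$ is chosen, using (\ref{eq:W}), so that the second condition
fails with probability at most $1/100$. We have
$\Pr(y_1=y_2)\le L/b=o(1)$. By Steps 3 and 4, the tuple is irregular with
probability at most
\[
3\Bigl(\frac1{500}+\frac1{100}\Bigr)+6\Bigl(\frac1{20}+\frac1{100}\Bigr)+o(1)<\frac12 .
\]

A regular tuple gives an edge $\{A_1,\ldots,A_j\}$ of the $j$-link of
$R=A_1\cap\cdots\cap A_j$. For fixed $R$, the vertices of all such edges
lie in the families $N(S)$ with $S\supset R$, so there are $O(Lmn^{j-2})$
of them. By repeatedly removing a vertex of least degree, we can assign
each of these edges to one of its vertices so that no vertex receives
more than
\[
\Delta=O\bigl((Lmn^{j-2})^\gamma\bigr)
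\]
edges. A set $A$ receives edges for at most $(C'Lm)^{j-1}$ choices of
$R$, since $A\setminus R\subset W(A)$. An edge assigned to $A$ comes from
$j!$ tuples. By lightness, each has probability
$O(w(A)L^j/(ab^{j-1}))$. Summing over $A$,
\[
\frac12\le O\Bigl(\Delta\,(Lm)^{j-1}\frac{L^j}{Km^{j-1}}\Bigr).
\]
Hence $K=O(\Delta L^5)=O(L^6(m/n)^\gamma n^{(j-1)\gamma})$. Since
$\eta=\gamma/6$, the factor $L^6(m/n)^\gamma$ is a constant. \done

The last lemma is a standard consequence of the Lang--Weil theorem;
compare \cite[Section 2]{bc}.

\begin{lemma}\label{l5}
For each $M$ there is $C$ with the following property. Let $q$ be prime
and $N\le M$. The common zero set in $\mathbb F_q^N$ of at most $M$
polynomials of degree at most $M$ is a union of at most $C$ nonempty sets
$Z$, such that every polynomial of degree at most $M$ vanishes either on
all of $Z$ or on at most $C|Z|/q$ of its points.
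\end{lemma}
{\bf Proof:} We may assume that $q$ is large. Split the variety into
absolutely irreducible components. Replace each component that is not
defined over $\mathbb F_q$ with the intersection of its conjugates, which
has the same $\mathbb F_q$-points and smaller dimension, and repeat. We
end with boundedly many absolutely irreducible varieties of bounded
degree defined over $\mathbb F_q$. Let the sets $Z$ be their sets of
$\mathbb F_q$-points. By \cite{lw}, such a variety of dimension $d$ has
$(1+O(q^{-1/2}))q^d$ points. A polynomial that does not vanish on it cuts
out a variety of bounded degree and smaller dimension, which has
$O(q^{d-1})$ points. \done

\section{Proofs of theorems}

\noindent{\bf Proof of Theorem \ref{t1}:}
Let $G$ lie in the additive subdivision with parameters $\alpha_i$,
$\beta_j$. We may assume that there are at least two of each. Let $Y$ and
$Y'$ have legs of lengths $2\alpha_i$ and $2\beta_j$, respectively. Then
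$Y*Y'$ is the incidence poset of the subdivision, so it contains $P(G)$.

Let $K=n\,\eps(n,P(G))$, which we may assume to be large, and apply
Lemmas \ref{l1} and \ref{l2}. The family $\A\cup\B$ is $(Y*Y')$-free. Its
$2$-links are $G$-free, since distinct edges of a link come from distinct
members of $\B$. Lemma \ref{l4} with $j=2$ gives $K=O(n^\gamma)$. \done

\noindent{\bf Proof of Theorem \ref{t2}:}
For even $t\ge8$ we have $C_t=\theta_{t/2,2}$, and
$\ex(n,C_t)=O(n^{1+2/t})$ by Bondy and Simonovits \cite{bs}. So Theorem
\ref{t1} applies.

For odd $t\ge13$, let $Y$ have legs $1,3,3$ and let $Y'$ have legs
$2,2,t-11$. Then $Y*Y'$ is a subdivision of $K_{3,3}$, in which a
Hamilton cycle of $K_{3,3}$ becomes a cycle of length
$2\cdot7+2(t-7)=2t$. Apply Lemmas \ref{l1} and \ref{l2} with
$H=\Oh_{2t}$. Complementing all sets interchanges $a$ and $b$, and the
crown is self-dual, so we may assume that $(a,b)=(K,m)$.

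A Berge cycle of length $t$ consists of $t$ distinct vertices and $t$
distinct edges that form a cycle in the incidence graph. In a $3$-link it
would give a copy of $\Oh_{2t}$. By a theorem of Gy\H ori and Lemons
\cite{gyl} (see also \cite{fo}), a $3$-uniform hypergraph on $v$ vertices
with no Berge cycle of odd length $t$ has $O(v^{1+2/(t-1)})$ edges. Lemma
\ref{l4} with $j=3$ and $\gamma=2/(t-1)$ gives $K=O(n^{4/(t-1)})$. \done

\noindent{\bf Proof of Theorem \ref{t3}:}
Faudree and Simonovits \cite{fs} proved that
$\ex(n,\theta_{k,\ell})=O(n^{1+1/k})$, and Janzer \cite{janzer} proved
that $\ex(n,K^k_{s,\ell})=O(n^{1+(s-1)/(sk)})$. Theorem \ref{t1} now
gives the upper bounds.

For the lower bounds, let $T$ be a spider with $s\ge2$ legs and $\tau$
edges, and put $d=\tau-s+1$. Let $T^\ell$ consist of $\ell$ copies of $T$
with corresponding leaves identified. Both graphs in the theorem have
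this form, and it suffices to prove that
$\eps(n,P(T^\ell))=\Omega(n^{-d/\tau})$ for large $\ell$. From now on
$k=\lfloor n/2\rfloor$.

Take a prime $q$ with $n\le q^\tau=O(n)$, and regard $[n]$ as a subset of
$\mathbb F_q^\tau$. Let $\nu(x)$ be the vector of all monomials of degree
at most $4\tau$ in the coordinates of $x$, and put
$h(X)=\sum_{x\in X}\nu(x)$. Any $4\tau$ of the vectors $\nu(x)$ are
linearly independent, so
\begin{equation}\label{eq:hash}
h(X)\ne h(X')\quad\text{whenever}\quad0<|X\triangle X'|\le4\tau .
\end{equation}
Let $r=2\tau^2+\tau$. Let $\Phi$ be a $d$-tuple of independent, uniformly
random polynomials of degree at most $r\tau$ in the coordinates of $h$.
Its values at any $r\tau$ distinct points are independent and uniform.
Define
\[
\B=\Bigl\{B\in\tbinom{[n]}{k+1}\colon\Phi(h(B))=0\Bigr\}.
\]

Fix distinct $k$-sets $A_1,\ldots,A_s$, the {\em roots}. By a {\em copy}
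we mean an embedding of $P(T)$ in levels $k$ and $k+1$ that sends the
leaves of $T$ to the roots. One element changes along each of the $2\tau$
edges of the Hasse diagram. Call a changed element {\em free} if it lies
in all the roots or in none.

We claim that a copy has at most $d$ free elements. Let $A^*$ be the
image of the center of $T$, and let $|A^*\triangle A_i|=2d_i$. Suppose
that $f$ elements lie in every $A^*\triangle A_i$. Each other free
element changes an even number of times on every leg, so there are at
most $\tau-\sum d_i$ of them. If $f$ is odd, then $d_i\ge(f+1)/2$ for all
$i$. If $f$ is even, then $d_i\ge f/2$, with equality for at most one $i$
since the roots are distinct. In both cases $\sum d_i\ge f+s-1$, and the
claim follows.

The {\em pattern} of a copy records the element changed along each edge,
with the free elements replaced by variables. If a copy exists, then at
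most $2\tau$ elements distinguish the roots, so there are $O(1)$
patterns. Fix one. The values of $h$ on the $\tau$ upper sets of the copy
are polynomial maps $h_1(z),\ldots,h_\tau(z)$ of the variables, where
$z\in\mathbb F_q^N$ and $N\le\tau d$. Let
\[
V=\{z\in\mathbb F_q^N\colon\Phi(h_i(z))=0\text{ for all }i\}.
\]
Call an $r$-tuple of points {\em separated} if the $r\tau$ values of the
$h_i$ at these points are distinct. The expected number of separated
$r$-tuples in $V$ is at most $q^{Nr}q^{-dr\tau}\le1$.

Cover $V$ by at most $C$ sets $Z$ as in Lemma \ref{l5}. Call the roots
{\em bad} if, for some pattern and some $Z$, no $h_i$ is constant on $Z$
and no two of them agree on all of $Z$. In that case $|Z|\ge q/C$, and
$r$ random points of $Z$ are separated with probability $1-O(1/q)$. So
$V$ contains $\Omega(q^r)$ separated $r$-tuples. By Markov's inequality,
the roots are bad with probability $O(q^{-r})$.

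Suppose that the roots are not bad. By (\ref{eq:hash}), each $Z$ either
represents no copy, or represents only copies with a common upper set. So
at most a constant number $\ell_0$ of copies can have their upper sets in
$\B$ with no upper set shared.

Let $\A$ consist of the $k$-sets that are not the first member of a bad
tuple of roots. Then $\A\cup\B$ is $P(T^\ell)$-free for $\ell>\ell_0$. A
$k$-set is the first member of $O(n^{2\tau})$ tuples that admit a copy,
so it is missing from $\A$ with probability
$O(n^{2\tau}q^{-r})=O(1/n)$. A $(k+1)$-set lies in $\B$ with probability
$q^{-d}=\Theta(n^{-d/\tau})$. Since $d<\tau$, the expected size of
$\A\cup\B$ is $(1+\Omega(n^{-d/\tau}))\nchn$. \done

\noindent{\bf Proof of Theorem \ref{t4}:}
A forest of height two lies in a tree of height two, so the second
statement follows from the first and from \cite{bukh,gl}. Put $g=|H|$.

Let $J$ be a finite set and $\T\subset2^J$. Call the members of $\T$
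{\em true} and the other subsets {\em false}. Let $U(\T)$ be the graph on
$2^J$ that joins $X$ to $X+x$ whenever $X$ is false and $X+x$ is true.
Let $\Pr_p$ be the measure in which elements are present independently
with probability $p$, and put
\[
I(\T)=\frac{d}{dp}\Pr_p(\T)\Big|_{p=1/2}
=2\sum_{x\in J}\E\bigl(1_\T(X\cup\{x\})-1_\T(X)\bigr),
\]
where $X$ is uniform in $2^J$.

For $J\subset[n]$ and $k=\lfloor n/2\rfloor$, let $\F$ consist of the
$k$-sets with false trace on $J$ and the $(k+1)$-sets with true trace.
Its comparability graph is a disjoint union of subgraphs of $U(\T)$. By
adding a random element to a random $k$-set, we see that the proportion
of true traces grows by $(I(\T)+o(1))/n$ from level $k$ to level $k+1$.
Hence
\[
|\F|\ge\Bigl(1+\frac{I(\T)-2-o(1)}n\Bigr)\nchn .
\]
It therefore suffices to make $I(\T)$ arbitrarily large while $U(\T)$ has
no cycle of length at most $g$.

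\medskip\noindent{\em The construction.}
Fix a positive integer $K$. We build sets
$\emptyset=J_0\subset J_1\subset\cdots$, partitioned into blocks, and
families $\T_i\subset2^{J_i}$, starting with $\T_0=\emptyset$. A block is
{\em full} in $X$ if $X$ contains it, and {\em nearly full} if $X$ misses
exactly one of its elements. A set is {\em clean} if it has no full
block. Writing $U_i=U(\T_i)$, we maintain three properties.
\begin{enumerate}
\item[(a)] Clean sets are false.
\item[(b)] On a path of $U_i$ between two clean sets, every false vertex
is clean.
\item[(c)] $U_i$ has no cycle of length at most $g$.
\end{enumerate}

At step $i$ we choose a family $\Sa_i\subset2^{J_i}$, and we say that a
set is {\em selected at step $i$} if its trace on $J_i$ lies in $\Sa_i$.
Among the clean subsets of $J_i$ that were selected at fewer than $K$
earlier steps, let $\Sa_i$ be a maximal family with pairwise distances
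greater than $g$ in $U_i$. For each $v\in\Sa_i$ add
$z=\lfloor2^{m-1}/m\rfloor$ new blocks of size $m$, {\em owned} by $v$,
where $m=m_i$ is large. This defines $J_{i+1}$.

Write a subset of $J_{i+1}$ as $(v,u)$, where $v\subset J_i$ and $u$
consists of new elements. It is true if $v\in\T_i$ or if it is
{\em special}. Special means that $v\in\Sa_i$, that exactly one new block
is full in $u$, that $v$ owns this block, and that no block owned by $v$
is nearly full. Property (a) is clearly preserved.

\medskip\noindent{\em Properties (b) and (c).}
By (a), two clean sets with a common neighbor arise from it by deleting
elements of the same full block. So, by (b), two clean sets in one
component of $U_i$ differ only in blocks that are nearly full in both. It
follows that for clean $v$ the sets $v-y$, $y\in v$, lie in distinct
components of $U_i$.

The sets $(v,u)$ with $u$ fixed form a {\em fiber}. A fiber contains at
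most one special set. If it contains none, it induces a copy of $U_i$. If
it contains the special set $(v,u)$, then the edges of $U_i$ at $v$ are
replaced by edges from $v$ to the sets $v-y$. By the last paragraph, this
creates no cycle. So no fiber contains a cycle of length at most $g$.

An edge between two fibers has a special upper end. Deleting a new
element outside the full block leaves a special set special. So the lower
end is a clean set $(v,u)$ with $v\in\Sa_i$, in which exactly one block
owned by $v$ is nearly full. Such a set lies on just one edge between
fibers. Moreover, a fiber with a full new block is joined to the rest of
the graph at its special set only, if at all.

Consider a path between clean sets, or a cycle not contained in a fiber.
It consists of two-edge passages through special sets and of paths
between clean sets inside fibers with no full new block. This proves (b).
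On a cycle, two consecutive passages are separated by a path between
distinct members of $\Sa_i$ in a copy of $U_i$. That path is longer than
$g$, which proves (c).

\medskip\noindent{\em The growth of $I$.}
If $\Sa_i$ is nonempty, then
$\Pr_p(\T_{i+1})=\Pr_p(\T_i)+\Pr_p(\Sa_i)h(p)$, where
\[
h(p)=zp^m\bigl(1-p^m-mp^{m-1}(1-p)\bigr)^{z-1}(1-p^m)^{z(|\Sa_i|-1)} .
\]
As $m\to\infty$ we have $h(1/2)\sim e^{-1/2}/(2m)$. The logarithmic
derivatives of the three factors at $1/2$ are $2m$, $-(1+o(1))m$ and
$O(1)$. So $h'(1/2)\to e^{-1/2}/2>1/4$. Choose $m$ so large that
\begin{equation}\label{eq:I}
I(\T_{i+1})\ge I(\T_i)+\tfrac14\Pr_{1/2}(\Sa_i),
\end{equation}
and so that a uniformly random set has a full new block with probability
at most $2^{-i-2}$. Then a uniformly random subset of $\bigcup_iJ_i$ is
clean with probability at least $1/2$.

We claim that every clean $X\subset\bigcup_iJ_i$ is selected $K$ times.
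Join two such sets if, for some $i$, they agree outside $J_i$ and their
traces have a common neighbor in $U_i$. A clean set gains an edge only at
a step at which it is selected, and then it gains at most one. Since
blocks are finite, our graph is locally finite. Suppose that $X$ is
selected fewer than $K$ times. By (b) and the maximality of $\Sa_i$, at
every step some set within distance $g$ of $X$ is selected. But there are
finitely many such sets, and each is selected at most $K$ times. This
proves the claim.

Thus $\sum_i\Pr_{1/2}(\Sa_i)\ge K/2$. By (\ref{eq:I}), $I(\T_i)\ge K/9$
for some $i$, and $K$ was arbitrary. \done

\noindent{\bf Proof of Theorem \ref{t5}:}
We have $\ex(n,K_{s,t})=O(n^{2-1/s})$ by \cite{kst}, so the upper bound
is (\ref{eq:old}) with $\gamma=1-1/s$. For completeness we derive
(\ref{eq:old}) from Lemma \ref{l1}, by the count used in \cite{gl}. The
$2$-links are $G$-free and have $k|\A|$ vertices in total, so they have
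$O(n^{1+\gamma}|\A|)$ edges. This number of edges equals
\[
\sum_{B\in\B}\binom{\deg B}2\ge\frac e2\Bigl(\frac e{|\B|}-1\Bigr)=\Omega(K^2|\A|).
\]
Hence $K=O(n^{(1+\gamma)/2})$.

For the lower bound put $\kappa=(s+t+2)/(2st)<1$, $k=\lfloor n/2\rfloor$
and $m=\lfloor n^{1-\kappa}/3\rfloor$. Mark each $m$-set independently
with probability $p=1/\binom km$. Let $\A$ consist of the $k$-sets with
no marked subset, and $\B$ of the $(k+1)$-sets with one. The sum of their
expected densities in their levels is
\[
1+(1-p)^{\binom km}\Bigl(1-(1-p)^{\binom k{m-1}}\Bigr)\ge1+\frac m{4n}.
\]

For a $(k-1)$-set $S$, join $x,y\notin S$ if $S+x+y$ has a marked subset
containing both $x$ and $y$. This graph contains the $2$-link of $S$. Its
edges are independent, and each has probability at most
\[
p\binom{k-1}{m-2}=\frac{m(m-1)}{k(k-m+1)}\le n^{-2\kappa}.
\]
So it contains $K_{s,t}$ with probability at most
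$n^{s+t-2\kappa st}=n^{-2}$. Whenever it does, delete all supersets of
$S$ from $\A$. This loses expected density at most $1/n$. We obtain a
family of size $(1+\Omega(n^{-\kappa}))\nchn$ whose $2$-links are
$K_{s,t}$-free.

It remains to see that every copy of $P(K_{s,t})$ in two consecutive
levels lies in one $2$-link. Let its lower sets be $A_1,\ldots,A_s$ and
$A'_1,\ldots,A'_t$, so that the unions $A_i\cup A'_j$ are distinct
$(k+1)$-sets. Fix $i\ge2$. If $|A_i\setminus A_1|=2$, then each
$A_1\cup A'_j$ lies in $A_1\cup A_i$. This allows only two unions, whereas
$t\ge3$. So $S=A_1\cap A_i$ has size $k-1$. Each $A'_j$ contains $S$ or
lies in $A_1\cup A_i$, and the latter would give
$A_1\cup A'_j=A_i\cup A'_j$. Hence all the $A'_j$ contain $S$, and
$S=A'_1\cap A'_2$ does not depend on $i$. \done

\section{Further research}

We have not determined the order of $\eps(n,\Oh_{2t})$ for a fixed long
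crown. It lies between $\omega(1/n)$ and $n^{-1+O(1/t)}$, and the factor
gained in Theorem \ref{t4} grows extremely slowly. The construction for
Theorem \ref{t3} does not apply to a single cycle: if a whole level is
present, then $t$ sets of the next level with a common upper cover
already give a crown. Is $\eps(n,\Oh_{2t})=n^{-1+o(1)}$ for every large
$t$?

Theorem \ref{t2} omits $t=4,6,7,9,11$, because the graphs $Y*Y'$ have no
cycles of the required lengths. Our upper bounds also say nothing about
the leading constants for $\Oh_6$ and $\Oh_{10}$.

Theorems \ref{t3} and \ref{t5} show that $\eps(n,P(G))$ can have the
order of $\ex(n,G)/n^2$, and can also be close to its square root. It
would be good to know which property of a bipartite graph decides between
the two, and to find the exponent for a fixed $K_{s,t}$.

\end{document}
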